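\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[centering,includeheadfoot,margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[utf8]{inputenc}
\usepackage{hyperref}

\newcommand\R{\mathbb{R}}
\newcommand\D{\,\mathrm{d}}
\newcommand\E{\mathcal{E}}
\newcommand\Tm{T_{\max}}
\newcommand\nrm[2]{\|#1\|_{#2}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{ass}{Assumption}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\title[Poroviscoelastic flows with measurable data]{Well-posedness and global existence for poroviscoelastic flows with bounded measurable data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Well-posedness is established in every space dimension for viscous and viscoelastic flows in compacting porous media with initial data that are only bounded and measurable. For the viscous model with power-law coefficients, solutions are shown to exist for all times on arbitrary open sets, including $\R^d$. In the viscoelastic model the pores can close in finite time, but the time of existence tends to infinity in the viscous limit.
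\end{abstract}

\maketitle

\section{Introduction}

When a fluid moves through a rock that can compact, the porosity $\phi$ and the effective pressure $u$ evolve together. This coupling is used to explain the ascent of magma and the formation of porosity waves \cite{McK,CP}. We study it in the form considered by Bachmayr, Boisser\'ee and Kreusser \cite{BBK},
\begin{equation}\label{eq:full}
\begin{aligned}
\partial_t\phi&=-(1-\phi)\bigl(b(\phi)\kappa(u)+Q\partial_tu\bigr),\\
Q\partial_tu&=\nabla\cdot a(\phi)\bigl(\nabla u+(1-\phi)f\bigr)-b(\phi)\kappa(u),
\end{aligned}
\end{equation}
on an open set $\Omega\subseteq\R^d$ with $u=0$ on $\partial\Omega$. Here $f\in\R^d$ represents gravity, $\kappa$ is increasing, and
\[
a(\phi)=a_0\phi^n,\qquad b(\phi)=b_0\phi^m,\qquad a_0,b_0>0,
\]
where the exponents of interest are $n,m\ge1$. The flow is called \emph{viscoelastic} if $Q>0$ and \emph{viscous} if $Q=0$. We refer to \eqref{eq:full} as the \emph{full model}. Replacing both factors $1-\phi$ by $1$ gives the \emph{small-porosity model}. For $Q=0$ and $\kappa(u)=u$, the latter is the magma equation.

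For the magma equation with $d=1$, Simpson, Spiegelman and Weinstein \cite{SSW} proved local well-posedness for $\phi_0-1\in W^{1,2}(\R)$. They obtained global existence for data near a constant and, in a restricted range of exponents, for large data. Tokareva and Papin \cite{TP} proved global solvability in H\"older classes for a related one-dimensional model. For $d\ge2$, local well-posedness in Sobolev spaces of high order was shown in \cite{ASWY} for $m=0$.

Layered media require discontinuous porosities, which were treated in \cite{BBK} on bounded domains and locally in time. For $Q=0$, that paper proves well-posedness for $\phi_0\in L^\infty$ if $d\le2$ \cite[Thm.~3.6]{BBK}. For $d\ge3$ it proves existence for $\phi_0\in BV\cap L^\infty$ \cite[Thm.~3.13]{BBK}, while uniqueness needs Lipschitz or piecewise H\"older data. For $Q>0$, it requires $\phi_0$ to be piecewise $C^{0,\gamma}$ and $u_0$ to be piecewise $C^{1,\gamma}$, on a partition with $C^{1,\mu}$-interfaces \cite[Thm.~4.6]{BBK}. The later analysis in \cite{BB} assumes an $L^\infty$-bound on $\nabla u$, which is verified there for the same class of data. Uniqueness for rough data with $d\ge3$ and existence on $\R^d$ for long times are left open in \cite{BBK}.

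\subsection{Novel contributions}
We first remove the regularity assumptions on the data. The viscous problem is well-posed for $\phi_0\in L^\infty$ in every dimension and on every open set (Theorem~\ref{th:visc}). The viscoelastic problem is well-posed for $\phi_0,u_0\in L^\infty$ in every dimension, on a class of domains containing $\R^d$ and all bounded Lipschitz domains (Theorem~\ref{th:ve}). Existence requires only that jumps of $u_0$ do not close the pores instantly. On these domains, both solution maps are Lipschitz continuous in $L^\infty$.

We then turn to long times. For all $n,m\ge1$, all $d$ and all open sets $\Omega$, every solution of the full viscous model is global (Theorem~\ref{th:global}). The same holds for the viscous small-porosity model with $m=1$, provided that $\phi_0$ has limits at infinity in the directions $\pm f$ (Theorem~\ref{th:magma}). These restrictions on $m$ are sharp (Theorem~\ref{th:break}). For $Q>0$, global existence fails, even for two-valued $\phi_0$ (Proposition~\ref{pr:incl}). However, viscoelastic solutions converge to the viscous one as $Q\to0$, with an error of order $Q$ in the porosity, and for the full model their time of existence tends to infinity (Theorem~\ref{th:limit}).

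The arguments in \cite{BBK} rely on $\nabla u\in L^p$ with $p>d$, which is not available for measurable coefficients when $d\ge3$. We use instead that the difference of two porosities is controlled \emph{pointwise} by the difference of the pressures, and we combine this with Caccioppoli inequalities. Global existence rests on a bound for $u$ that depends only logarithmically on the contrast of the coefficients.

The formulation of the problem and the fixed point approach come from \cite{SSW,BBK}, and the regularity theory that we use is that of De Giorgi, Nash and Moser. Lemma~\ref{le:pot} is a simple case of a potential estimate in the spirit of \cite{KM}. Testing with a regularized sign function, as in Proposition~\ref{pr:lip}, is a classical route to uniqueness for scalar quasilinear equations \cite{Art}. For such scalar equations, Auscher and Bechtel \cite{AB} recently proved well-posedness for bounded uniformly continuous data and existence for bounded data.

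Three questions are not settled here. We do not treat $Q>0$ on arbitrary open sets, nor global existence for the small-porosity model on $\R^d$ with data that have no limits at infinity. Moreover, our examples of breakdown allow discontinuous data, so they do not decide whether smooth solutions can break down.

\subsection{Outline}
Section~\ref{sec:model} fixes the notion of solution. Section~\ref{sec:visc} treats well-posedness and global existence for $Q=0$. Section~\ref{sec:ve} treats the case $Q>0$ and the limit $Q\to0$. Section~\ref{sec:break} contains the examples of breakdown.

\subsection{Notation}
We write $\Omega_T=(0,T)\times\Omega$ and $P_r(t,z)=(t-r^2,t)\times B_r(z)$. Functions on $\Omega$ are extended by zero, suprema and infima of measurable functions are essential ones, and $\nrm{\cdot}{p}$ is the $L^p$-norm in space. We let $V$ be the space of all $v$ such that $\xi v\in W^{1,2}_0(\Omega)$ for every $\xi\in C_0^\infty(\R^d)$. For bounded $\Omega$, we have $V=W^{1,2}_0(\Omega)$. To handle unbounded sets we use the weight $\omega(x)=e^{-\mu|x-z|}$ with a small $\mu>0$. Constants never depend on its centre $z\in\R^d$.

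\section{Description of the model}\label{sec:model}

\subsection{General form}
Following \cite[Sec.~2]{BBK}, we consider
\begin{subequations}\label{eq:gen}
\begin{align}
\varphi(t)&=\varphi_0+Qu_0-Qu(t)-\int_0^t\beta(\varphi)\kappa(u)\D s,\label{eq:gena}\\
Q\partial_tu&=\nabla\cdot\alpha(\varphi)\bigl(\nabla u+\zeta(\varphi)\bigr)-\beta(\varphi)\kappa(u).\label{eq:genb}
\end{align}
\end{subequations}
The small-porosity model corresponds to $\varphi=\phi$, $\alpha=a$, $\beta=b$ and $\zeta=f$. The full model corresponds to $\varphi=-\log(1-\phi)$ and
\[
\alpha(\varphi)=a(1-e^{-\varphi}),\qquad\beta(\varphi)=b(1-e^{-\varphi}),\qquad\zeta(\varphi)=e^{-\varphi}f .
\]
The next assumption is in force throughout. It is implied by Assumptions 1 and 2 of \cite{BBK}.

\begin{ass}\label{as:coef}
The functions $\alpha>0$, $\beta\ge0$ and $\zeta$ are locally Lipschitz continuous on $(0,\infty)$. Moreover, $\kappa\in C^1(\R)$, $\kappa(0)=0$, and $0<\kappa_0\le\kappa'\le\kappa_1$ with constants $\kappa_0,\kappa_1$.
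\end{ass}

\subsection{Mild and weak formulation}
A \emph{solution on $[0,T]$} is a pair $\varphi,u\in L^\infty(\Omega_T)$ with $\inf\varphi>0$ and $\xi u\in L^2(0,T;W^{1,2}_0(\Omega))$ for all $\xi\in C^\infty_0(\R^d)$, such that \eqref{eq:gena} holds a.e.\ and \eqref{eq:genb} holds in the sense of distributions. If $Q>0$, we also require $u\in C([0,T];L^2_{\mathrm{loc}}(\R^d))$ and $u(0)=u_0$. If $Q=0$, no $u_0$ is prescribed. On bounded domains and for bounded data, the boundedness of $u$ follows from the other requirements by linear theory.

For a compact interval $J\subset(0,\infty)$, the \emph{truncated problem} is obtained by composing $\alpha,\beta,\zeta$ with the projection of $\R$ onto $J$ and dropping the requirement $\inf\varphi>0$. Its coefficients are bounded and Lipschitz continuous on $\R$, and $\inf\alpha>0$. The original and the truncated problem have the same solutions among those with $\varphi\in J$ a.e.

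For truncated coefficients and $v\in L^\infty(\Omega_T)$, let $\psi$ solve, for a.e.\ $x$,
\[
\partial_t\psi=-\beta(\psi-Qv)\kappa(v),\qquad\psi(0)=\varphi_0+Qu_0,
\]
and set $\Theta[v]=\psi-Qv$. Then \eqref{eq:gena} is equivalent to $\varphi=\Theta[u]$. If $\tilde\psi$ belongs to $\tilde v$ and to other initial data, Gr\"onwall's inequality gives
\begin{equation}\label{eq:ode}
|\tilde\psi-\psi|(t,x)\le C|\tilde\psi-\psi|(0,x)+C\int_0^t|\tilde v-v|(s,x)\D s,
\end{equation}
where $C$ depends on the coefficients, on $Q$, on $T$ and on a bound for $v$.

\section{Analysis of the viscous case}\label{sec:visc}

In this section $Q=0$, and $\Omega$ is any open set. We assume that
\begin{equation}\label{eq:coerc}
\Omega\text{ is bounded}\quad\text{or}\quad\beta>0\text{ on }(0,\infty).
\end{equation}
The second alternative holds for both power-law models.

\subsection{Elliptic problem}
Consider the linear equation
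\begin{equation}\label{eq:ell}
-\nabla\cdot(A\nabla w+F)+cw=g,\qquad w\in V,
\end{equation}
with measurable $\nu\le A\le\nu^{-1}$ and $0\le c\le\nu^{-1}$. We call it \emph{coercive} if $\Omega$ is bounded or $c\ge\nu$. Testing with $\omega^2w$ and using
\begin{equation}\label{eq:id}
\int A\nabla w\cdot\nabla(\omega^2w)\D x=\int A|\nabla(\omega w)|^2\D x-\int Aw^2|\nabla\omega|^2\D x ,
\end{equation}
we obtain in the coercive case, for sufficiently small $\mu$,
\begin{equation}\label{eq:en}
\nrm{\omega w}{W^{1,2}}\le C\bigl(\nrm{\omega F}{2}+\nrm{\omega g}{2}\bigr).
\end{equation}
This applies to solutions that are bounded or belong to $W^{1,2}_0(\Omega)$. Here and below, exponentially decaying test functions are justified by inserting a cutoff. We also use the local bound \cite[Thms.~8.17 and 8.25]{GT}
\begin{equation}\label{eq:loc}
\sup_{B_{1/2}(z)}|w|\le C\Bigl(\nrm{w}{L^2(B_1(z))}+\sup_{B_1(z)}(|F|+|g|)\Bigr),\qquad z\in\R^d,
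\end{equation}
which requires no regularity of $\partial\Omega$.

\begin{lem}\label{le:ell}
Let the coefficients be truncated to $J$. For each measurable $\varphi$ on $\Omega$, equation \eqref{eq:genb} has a unique bounded solution $u=\E(\varphi)\in V$. With $G=1+|\nabla u|$ and constants independent of $\varphi$ and $\tilde\varphi$, we have $\nrm{u}{\infty}+\nrm{\omega u}{W^{1,2}}\le M$ and
\begin{align}
\nrm{\omega(\E(\tilde\varphi)-\E(\varphi))}{W^{1,2}}&\le C\nrm{\omega(\tilde\varphi-\varphi)G}{2},\label{eq:diff}\\
\nrm{vG}{2}&\le C\nrm{v}{W^{1,2}}\qquad\text{for all }v\in W^{1,2}_0(\Omega).\label{eq:mult}
\end{align}
\end{lem}

\begin{proof}
Replace $\zeta(\varphi)$ by $\zeta(\varphi)1_{B_k(0)}$. The resulting operator is Lipschitz continuous and strongly monotone on $W^{1,2}_0(\Omega)$, so there is a solution $u_k$. It solves a coercive equation \eqref{eq:ell} with $c=\beta(\varphi)\kappa(u_k)/u_k$, so \eqref{eq:en} and \eqref{eq:loc} bound it uniformly in $k$. Applying \eqref{eq:en} to $u_k-u_l$ shows that $\omega u_k$ converges in $W^{1,2}$. The limit yields a bounded solution $u$.

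If $\tilde u$ is a bounded solution for $\tilde\varphi$, then $w=\tilde u-u$ solves \eqref{eq:ell} with
\begin{equation}\label{eq:data}
\begin{aligned}
A&=\alpha(\tilde\varphi),& F&=(\alpha(\tilde\varphi)-\alpha(\varphi))\nabla u+(\alpha\zeta)(\tilde\varphi)-(\alpha\zeta)(\varphi),\\
c&=\beta(\tilde\varphi)\int_0^1\kappa'(u+sw)\D s,\quad& g&=(\beta(\varphi)-\beta(\tilde\varphi))\kappa(u).
\end{aligned}
\end{equation}
Now \eqref{eq:en} gives \eqref{eq:diff} and uniqueness. Finally, let $v\in C_0^\infty(\Omega)$ and test \eqref{eq:genb} with $uv^2$. Since $u\kappa(u)\ge0$ and $|u|\le M$,
\[
\int|\nabla u|^2v^2\D x\le C\int\bigl(|\nabla u|v^2+G|v||\nabla v|\bigr)\D x .
\]
Young's inequality gives \eqref{eq:mult} for such $v$, and Fatou's lemma extends it to $W^{1,2}_0(\Omega)$.
\end{proof}

\subsection{Coupled problem}

\begin{thm}\label{th:visc}
Let $d\ge1$, assume \eqref{eq:coerc}, and let $\varphi_0\in L^\infty(\Omega)$ with $\inf\varphi_0>0$. Then the following statements hold.
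\begin{enumerate}
\item[\rm(i)] There is a maximal $\Tm\in(0,\infty]$ such that \eqref{eq:gen} has a solution on $[0,T]$ for every $T<\Tm$. The solution is unique, and $(\varphi,\omega u)$ is Lipschitz continuous from $[0,T]$ to $L^\infty(\Omega)\times W^{1,2}_0(\Omega)$.
\item[\rm(ii)] If $\Tm<\infty$, then $\nrm{\varphi(t)}{\infty}+\nrm{1/\varphi(t)}{\infty}\to\infty$ as $t\to\Tm$.
\item[\rm(iii)] Any two solutions on $[0,T]$ with $\varphi,\tilde\varphi\in J$ satisfy, with $C$ depending on $J$ and $T$,
\[
\sup_{t\le T}\nrm{\omega(\tilde u-u)(t)}{W^{1,2}}\le C\sup_{t\le T}\nrm{\omega(\tilde\varphi_0-\varphi_0)(1+|\nabla u(t)|)}{2}.
\]
\end{enumerate}
\end{thm}

\begin{proof}
We first solve the truncated problem on an arbitrary interval $[0,T]$. Let $X$ be the complete metric space of all $v$ with $\omega v\in C([0,T];W^{1,2}_0(\Omega))$ and $|v|\le M$. Set $\Lambda[v](t)=\E(\Theta[v](t))$. If $|v|\le M$, then $\Theta[v]$ is Lipschitz continuous in time with values in $L^\infty$. By \eqref{eq:diff}, $\omega\Lambda[v]$ is then Lipschitz continuous with values in $W^{1,2}$. Thus $\Lambda$ maps $X$ into itself, and its fixed points are exactly the pressures of solutions.

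Let $v,\tilde v\in X$ and $G(t)=1+|\nabla\Lambda[v](t)|$. By \eqref{eq:diff}, \eqref{eq:ode}, Minkowski's inequality and \eqref{eq:mult},
\[
\nrm{\omega(\Lambda[\tilde v]-\Lambda[v])(t)}{W^{1,2}}\le C\int_0^t\nrm{\omega(\tilde v-v)(s)\,G(t)}{2}\D s\le C\int_0^t\nrm{\omega(\tilde v-v)(s)}{W^{1,2}}\D s .
\]
Hence $\Lambda$ is a contraction for the norm $\sup_te^{-2Ct}\nrm{\omega v(t)}{W^{1,2}}$. For different initial data, the same computation produces the additional term $C\nrm{\omega(\tilde\varphi_0-\varphi_0)G(t)}{2}$. Gr\"onwall's inequality then gives the estimate in (iii) for the truncated problem.

Any two solutions of \eqref{eq:gen} solve a common truncated problem, which proves uniqueness and (iii). Now choose $J=[\frac12\inf\varphi_0,2\sup\varphi_0]$. The truncated solution satisfies $|\partial_t\varphi|\le C$, so it stays in $J$ for a time that depends only on the bounds for $\varphi_0$ and $1/\varphi_0$. This proves (i) and (ii).
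\end{proof}

Under a mild condition on $\Omega$, Corollary~\ref{co:inf} below adds Lipschitz dependence in $L^\infty$.

\subsection{Global existence for the full model}
The constant in \eqref{eq:loc} deteriorates like a power of the contrast of $A$, which is too fast for a continuation argument. The next lemma exploits that the source term contains the same factor $A$ as the diffusion.

\begin{lem}\label{le:log}
Let $A,c$ be bounded above and below by positive constants on $\Omega$. Suppose that
\[
A\le\ell^2c,\qquad|\zeta|\le Z,\qquad\sup A\le K\inf A,\qquad\sup c\le K\inf c,
\]
where $\zeta$ is a measurable vector field. Then each bounded solution $u\in V$ of $\nabla\cdot A(\nabla u+\zeta)=cu$ satisfies
\[
\nrm{u}{\infty}\le C_d\,Z\ell\sqrt{1+\log K},
\]
with $C_d$ depending only on $d$.
\end{lem}

\begin{proof}
Dividing $x$ by $\ell$ and $u$ by $Z\ell$, we may assume $\ell=Z=1$. Let $q\ge2$, $v=\max\{|u|,1\}$ and $\eta(x)=e^{-|x-z|/2}$. The function $h(u)=v^{q-2}u$ satisfies
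\[
v^{q-2}\le h'\le(q-1)v^{q-2},\qquad|h|\le v^{q-1},\qquad uh\ge v^q-1\ge0 .
\]
Testing with $\eta h(u)$ gives
\[
\int_\Omega\eta\bigl(Ah'|\nabla u|^2+cuh\bigr)\D x\le\int_\Omega\eta A\Bigl(h'|\nabla u|+\tfrac12|h||\nabla u|+\tfrac12|h|\Bigr)\D x .
\]
The three terms in the last bracket are bounded by $\frac14h'|\nabla u|^2+h'$, by $\frac14h'|\nabla u|^2+\frac14v^q$, and by $\frac14v^q+\frac14v^{q-2}$, respectively. Therefore
\begin{equation}\label{eq:pow}
\frac12\int_\Omega\eta Ah'|\nabla u|^2\D x+\int_\Omega\eta c\,(v^q-1)\D x\le\int_\Omega\eta A\Bigl(qv^{q-2}+\frac12v^q\Bigr)\D x .
\end{equation}

Since $A\le c$, this implies $\int_\Omega\eta cv^q\le3q\int_\Omega\eta cv^{q-2}$. By H\"older's inequality for the measure $\eta c\D x$, we get $\int_\Omega\eta cv^q\le(3q)^{q/2}\int_\Omega\eta c$. Writing $X_q=\sup_z\nrm{v}{L^q(B_1(z))}$, where $v=1$ outside $\Omega$, we conclude that
\begin{equation}\label{eq:gauss}
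X_q\le C\sqrt q\,K^{1/q}.
\end{equation}

Next, $|\nabla v^{q/2}|^2\le\frac q2h'|\nabla u|^2$, so \eqref{eq:pow} also yields $\int_{B_1(z)}|\nabla v^{q/2}|^2\le Cq^2KX_q^q$. With $p=1+1/d$, the embedding $W^{1,2}(B_1)\subset L^{2p}(B_1)$ gives $X_{pq}\le(Cq^2K)^{1/q}X_q$. Iterating and using $\sum_{j\ge0}p^{-j}=d+1$, we find $\nrm{v}{\infty}\le CK^{(d+1)/q}X_q$. Together with \eqref{eq:gauss},
\[
\nrm{u}{\infty}\le C\sqrt q\,K^{(d+2)/q}\qquad\text{for every }q\ge2,
\]
where $C$ depends only on $d$. We choose $q=2+\log K$.
\end{proof}

\begin{thm}\label{th:global}
Let $d\ge1$, let $\Omega\subseteq\R^d$ be open, and let $n,m\ge1$. For every measurable $\phi_0$ with $0<\inf\phi_0\le\sup\phi_0<1$, the solution of the full model \eqref{eq:full} with $Q=0$ exists for all times. Moreover,
\[
\phi(t,x)\ge\exp\Bigl(-\bigl(\sqrt{1-\log\inf\phi_0}+Ct\bigr)^2\Bigr),
\]
where $C$ depends only on $d,n,m,a_0,b_0,\kappa_0,\kappa_1$ and $|f|$.
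\end{thm}

\begin{proof}
For $t<\Tm$, let $\epsilon(t)=\inf\phi(t)$ and $y(t)=1-\log\epsilon(t)$. Both functions are locally Lipschitz continuous. We apply Lemma~\ref{le:log} with $A=a_0\phi^n$, $c=b_0\phi^m\kappa(u)/u$ and $Z=|f|$. Since $\epsilon\le\phi<1$, we can take
\[
\ell^2=\frac{a_0}{b_0\kappa_0}\,\epsilon^{-(m-n)_+},\qquad K=\frac{\kappa_1}{\kappa_0}\,\epsilon^{-\max\{n,m\}} .
\]
It follows that
\begin{equation}\label{eq:ub}
\nrm{u(t)}{\infty}\le C\epsilon(t)^{-(m-n)_+/2}\sqrt{y(t)}.
\end{equation}
For a.e.\ $x$ we have $\partial_t\phi\ge-b_0\kappa_1\nrm{u}{\infty}\phi^m$. Comparison with the corresponding ordinary differential equation, started at time $t$ from $\epsilon(t)$, gives
\[
\epsilon(t+\tau)\ge\epsilon(t)-b_0\kappa_1\tau\,\epsilon(t)^m\sup_{t\le s\le t+\tau}\nrm{u(s)}{\infty}.
\]
We insert \eqref{eq:ub} and let $\tau\to0$. Since $m-\frac12(m-n)_+=\min\{m,\frac12(m+n)\}\ge1$, we obtain $\epsilon'\ge-C\epsilon\sqrt y$ a.e., that is, $y'\le C\sqrt y$. This proves the lower bound on $[0,\Tm)$.

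If $\Tm$ were finite, $u$ would be bounded by \eqref{eq:ub}. Then $\varphi=-\log(1-\phi)$ would be bounded as well, because $|\partial_t\varphi|\le b_0\kappa_1|u|$. This contradicts Theorem~\ref{th:visc}(ii).
\end{proof}

\subsection{Global existence for the small-porosity model}
In this model $\phi$ has no a priori upper bound. We use instead that $\nabla u+f$ is a gradient. If $f=0$, then $u=0$, so after a rotation we assume that $f$ is a positive multiple of $e_d$.

\begin{thm}\label{th:magma}
Let $d\ge1$, let $\Omega\subseteq\R^d$ be open, and let $m=1$, $n\ge1$. Let $\phi_0\in L^\infty(\Omega)$ with $\inf\phi_0>0$, and suppose that there are $\phi_\pm>0$ such that
\[
\nrm{\phi_0-\phi_\pm}{L^\infty(\Omega\cap\{\pm x_d>R\})}\to0\qquad\text{as }R\to\infty .
\]
Then the solution of the small-porosity model with $Q=0$ exists for all times.
\end{thm}

The condition at infinity is void if $\Omega$ is bounded in the direction of $f$.

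\begin{proof}
Let $\chi=\log(\phi/\phi_\pm)$ on $\Omega\cap\{\pm x_d>0\}$, so that $\partial_t\chi=-b_0\kappa(u)$. Constants in this proof depend only on $d$, on $\phi_\pm$ and on the parameters of the model.

\emph{Step 1: an estimate at fixed time.} We claim that there are $\lambda,C_1>0$ with the following property. Let $R\ge1$, $0\le\delta\le1$ and $E_R(x)=e^{-\lambda(|x_d|-R)}$. If $|\chi|\le2(\delta+E_R)$ on $\{|x_d|>R\}$, then
\begin{equation}\label{eq:front}
\nrm{u}{\infty}\le C_1R\qquad\text{and}\qquad|u|\le C_1(\delta+RE_R)\quad\text{on }\{|x_d|>R\}.
\end{equation}

On $\{x_d>R\}$ we have $|\chi|\le4$. There $u$ solves \eqref{eq:ell} with $A$ and $c$ between fixed positive constants, $g=0$ and $F=(a(\phi)-a(\phi_+))f$, so that $|F|\le C|\chi|$. Let $\eta=e^{-2\lambda|x-z|}$ and $\xi=\min\{(x_d-R)_+,1\}$. Testing with $\xi^2\eta^2u$ as in \eqref{eq:id} gives, for small $\lambda$,
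\[
\int\xi^2\eta^2u^2\D x\le C\int_{x_d>R}\eta^2|F|^2\D x+C\int_{R<x_d<R+1}\eta^2u^2\D x .
\]
We use $\eta(x)E_R(x)\le E_R(z)e^{-\lambda|x-z|}$ and apply \eqref{eq:loc} for $z_d\ge R+2$. The region $\{x_d<-R\}$ is treated in the same way. This yields
\begin{equation}\label{eq:ext}
|u|\le C_0\bigl(\delta+(1+\nrm{u}{\infty})E_R\bigr)\quad\text{on }\{|x_d|>R\},
\end{equation}
the estimate being trivial for $|x_d|\le R+2$ if $C_0$ is large.

Fix $L$ with $C_0e^{-\lambda L}\le\frac12$, and set $R'=R+L$ and $k=C_0+\frac12(1+\nrm{u}{\infty})$. Then $|u|\le k$ on $\{|x_d|\ge R'\}$. Let $h$ be the projection of $x_d$ onto $[-R',R']$ and
\[
v=\bigl(u+|f|(h-R')-k\bigr)_+\in V .
\]
This function vanishes for $|x_d|\ge R'$. On $\{v>0\}$ we have $\nabla v=\nabla u+f$ and $u\ge v$. Testing \eqref{eq:genb} with $\omega^2v$ therefore gives
\[
\int a(\phi)\nabla v\cdot\nabla(\omega^2v)\D x+\kappa_0\int b(\phi)\omega^2v^2\D x\le0 .
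\]
By \eqref{eq:id} with sufficiently small $\mu$, which may depend on $\phi$, we get $v=0$. The same argument applies to $-u$, so $\nrm{u}{\infty}\le2|f|R'+k$. By the definition of $k$, this gives $\nrm{u}{\infty}\le CR$, and \eqref{eq:front} follows from \eqref{eq:ext}.

\emph{Step 2: a moving barrier.} Suppose that $\Tm<\infty$. Let $\Gamma=b_0\kappa_1C_1\max\{1,1/\lambda\}$ and
\[
\delta(t)=e^{\Gamma(t-\Tm)},\qquad R(t)=R_0e^{\Gamma t},\qquad B(t,x)=\delta(t)+E_{R(t)}(x),
\]
where $R_0\ge1$ is chosen so that $|\chi(0)|\le\delta(0)$ on $\{|x_d|>R_0\}$. Assume that
\begin{equation}\label{eq:boot}
|\chi(t)|\le2B(t)\quad\text{on }\{|x_d|>R(t)\}
\end{equation}
holds for all $t<T$, where $0\le T<\Tm$. By \eqref{eq:front}, on $(0,T)\times\{|x_d|>R(T)\}$ we have
\[
|\partial_t\chi|\le b_0\kappa_1C_1(\delta+RE_R)\le\Gamma\delta+\lambda\Gamma RE_R=\partial_tB .
\]
Hence $|\chi(T)|\le B(T)$ on $\{|x_d|>R(T)\}$. Since $\chi$ is continuous in time with values in $L^\infty$, and $B\ge\delta(0)$ increases in $t$, the bound \eqref{eq:boot} persists beyond $T$. It thus holds on $[0,\Tm)$. By \eqref{eq:front}, $u$ is bounded, and hence so is $\log\phi$. This contradicts Theorem~\ref{th:visc}(ii).
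\end{proof}

\section{Analysis of the viscoelastic model}\label{sec:ve}

From now on we impose a condition that is satisfied by $\R^d$, by half-spaces and by all bounded Lipschitz domains.

\begin{ass}\label{as:dom}
There is $\theta>0$ such that $|B_r(x)\setminus\Omega|\ge\theta|B_r(x)|$ for all $x\in\partial\Omega$ and $0<r\le1$.
\end{ass}

\subsection{Parabolic problem}
Consider
\begin{equation}\label{eq:par}
\partial_tw-\nabla\cdot(A\nabla w+F)+cw=g,\qquad w=0\text{ on }\partial\Omega,
\end{equation}
where $\nu\le A\le\nu^{-1}$ and $0\le c\le\nu^{-1}$ are measurable in $(t,x)$. We recall the following facts from \cite[Ch.~III]{LSU} and \cite[Ch.~VI]{Lie}. The constants $C$ and $\gamma\in(0,1)$ depend only on $d,\nu,\theta$.

\begin{enumerate}
\item[(P1)] Let $r>0$ and $\eta=e^{-|x-z|/r}$. The initial value problem is uniquely solvable in the energy class with weight $\eta$. If $t_1-t_0\le r^2$, then
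\[
\sup_{t_0\le t\le t_1}\nrm{\eta w}{2}^2+\int_{t_0}^{t_1}\nrm{\eta\nabla w}{2}^2\D t\le C\nrm{\eta w(t_0)}{2}^2+C\int_{t_0}^{t_1}\bigl(\nrm{\eta F}{2}^2+r^2\nrm{\eta g}{2}^2\bigr)\D t .
\]
If $F=0$, then $\nrm{w(t)}{\infty}\le\nrm{w(0)}{\infty}+t\sup|g|$.
\item[(P2)] If $k=0$, or if $B_{2r}(z)\subset\Omega$ and $k\in\R$, then for cylinders with vertex $(t,z)$,
\[
\int_{P_r}|\nabla w|^2\le C\int_{P_{2r}}\bigl(r^{-2}|w-k|^2+|F|^2+r^2|g-cw|^2\bigr).
\]
\item[(P3)] Every nonnegative subsolution $v$ of $\partial_t-\nabla\cdot A\nabla$ in $P_r$ satisfies
\[
\sup_{P_{r/2}}v\le Cr^{-d-2}\int_{P_r}v .
\]
If $F$ and $g$ vanish in $P_r$, this applies to the zero extension of $|w|$.
\item[(P4)] If $w,F,g$ are bounded and $r\le\sqrt t\le1$, then the zero extension of $w$ satisfies
\[
\operatorname*{osc}_{P_r(t,z)}w\le C(r/\sqrt t)^\gamma\bigl(\sup|w|+\sup|F|+\sup|g|\bigr).
\]
\end{enumerate}
Assumption~\ref{as:dom} enters through (P4), which is the rescaled form of \cite[Thm.~III.10.1]{LSU}. We measure vector fields, extended by zero outside their time interval, by
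\[
N_r(F;t)=\sup_{z\in\R^d}\Bigl(r^{-d}\int_{P_r(t,z)}|F|^2\Bigr)^{1/2}.
\]

\begin{lem}\label{le:pot}
Let $w$ solve \eqref{eq:par} on $(t_0,t_1)$ with $w(t_0)=0$ and $t_1-t_0\le r^2$. If $N_\rho(F;t)\le K(\rho/r)^\gamma$ for all $\rho\le r$ and $t\le t_1$, then $\sup|w|\le CK+r^2\sup|g|$.
\end{lem}

\begin{proof}
By (P1) and linearity, we may assume $g=0$. Fix $t\le t_1$ and let $r_k=2^{-k}r$. Let $w_k$ be the solution with zero initial value whose source is the restriction of $F$ to the time interval $(t-r_k^2,t-r_{k+1}^2)$. By (P1), $w(t)=\sum_{k\ge0}w_k(t)$ in $L^2_{\mathrm{loc}}$, and
\[
\sup_{s\le t}\nrm{w_k(s)}{L^2(B_{r_k}(z))}^2\le Cr_k^dN_{r_k}(F;t)^2 .
\]
The source of $w_k$ vanishes in $P_{r_{k+1}}(t,z)$. So (P3) gives $\nrm{w_k(t)}{\infty}\le CN_{r_k}(F;t)\le CK2^{-k\gamma}$, and we sum over $k$.
\end{proof}

In particular, if $F$ and $g$ are bounded and $w(0)=0$, then
\begin{equation}\label{eq:sqrt}
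\nrm{w(t)}{\infty}\le C\sqrt t\,(\sup|F|+\sup|g|)\qquad\text{for }t\le1 .
\end{equation}

\begin{lem}\label{le:morrey}
Let $u$ solve \eqref{eq:par}, where $u,F,g$ are bounded, and let $G=1+|\nabla u|$. Then
\begin{equation}\label{eq:morrey}
N_r(G;t)\le C(r/\sqrt t)^\gamma\qquad\text{for }0<r\le\sqrt t\le1,
\end{equation}
where $C$ also depends on the bounds for $u,F,g$. If $u$ is independent of time, then $\int_{B_r(z)}G^2\D x\le Cr^{d-2+2\gamma}$ for $r\le1$.
\end{lem}

\begin{proof}
For $r>\sqrt t/2$, we use (P1) on $(t-r^2,t)$. Otherwise we apply (P2), with $k=u(t,z)$ if $B_{2r}(z)\subset\Omega$ and with $k=0$ if not. In both cases, (P4) gives $|u-k|\le C(r/\sqrt t)^\gamma$ on $P_{2r}(t,z)$. The remaining terms contribute at most $Cr\le C(r/\sqrt t)^\gamma$. The last assertion is the case $t=1$.
\end{proof}

\subsection{A parabolic Lipschitz estimate}
For discontinuous $u_0$, the quantity $N_{\sqrt t}(G;t)$ need not be small as $t\to0$. Lemma~\ref{le:pot} alone therefore gives no contraction, and we combine it with an $L^1$-estimate.

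\begin{prp}\label{pr:lip}
Let $G\ge1$ satisfy \eqref{eq:morrey}, and let $w$ be a bounded solution of \eqref{eq:par} on $(0,T)$ with $c=0$. Suppose that for some $\delta>0$,
\[
|w(0)|\le\delta,\qquad|F|\le C_0(|w|+\delta)G,\qquad|g|\le C_0(|w|+\delta).
\]
Then $\sup_{\Omega_T}|w|\le C\delta$ if $T\le T_0$. The constants $C$ and $T_0\in(0,1]$ depend only on $d,\nu,\theta,C_0$ and the constant in \eqref{eq:morrey}.
\end{prp}

\begin{proof}
\emph{Step 1: local boundedness.} Let $t\le T\le1$ and $r=\sqrt t$. We claim that
\begin{equation}\label{eq:L1inf}
\sup_{P_{r/2}(t,z)}|w|+\delta\le Cr^{-d-2}\int_{P_r(t,z)}(|w|+\delta).
\end{equation}
Write $S(\tau)=\sup_{P_\tau(t,z)}|w|$. Let $r/2\le\tau<\tau'\le3r/4$ and $\rho=\sigma(\tau'-\tau)$, with $\sigma\in(0,1)$ to be chosen. For $(s,y)\in P_\tau(t,z)$, the cylinder $P=P_\rho(s,y)$ lies in $P_{\tau'}(t,z)$, and thus at times larger than $7t/16$.

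Let $w_1$ solve \eqref{eq:par} with sources $F1_P$, $g1_P$ and with $w_1(s-\rho^2)=0$. By \eqref{eq:morrey} and Lemma~\ref{le:pot},
\[
\sup|w_1|\le C(\rho/r)^\gamma(S(\tau')+\delta)\le C\sigma^\gamma(S(\tau')+\delta).
\]
We apply (P3) to $w-w_1$ in $P$ and fix $\sigma$ sufficiently small. This gives
\[
S(\tau)\le\frac12S(\tau')+C(\tau'-\tau)^{-d-2}\int_{P_r(t,z)}|w|+\delta .
\]
The usual iteration \cite[Lemma~6.1]{Giu} removes the term $\frac12S(\tau')$ and proves \eqref{eq:L1inf}.

\emph{Step 2: the flux.} Let $q=A\nabla w+F$. By (P2) and \eqref{eq:morrey}, $\int_{P_{r/4}}|q|^2\le Cr^d(\sup_{P_{r/2}}|w|+\delta)^2$. With the Cauchy--Schwarz inequality and \eqref{eq:L1inf}, we obtain
\begin{equation}\label{eq:flux}
\int_{P_{r/4}(t,z)}|q|\le Cr^{-1}\int_{P_r(t,z)}(|w|+\delta).
\end{equation}
Fix $t_*\le T$ and $z_*\in\R^d$. With $K\ge1$ to be chosen, set
\[
L=K\sqrt{t_*},\qquad\eta(x)=e^{-|x-z_*|/L},\qquad Y=\sup_{s\le t_*}\int_{\R^d}\eta\,(|w(s)|+\delta)\D x .
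\]
For $t\le t_*$, the values of $\eta$ on a ball of radius $r$ differ by at most a factor $e^2$. We multiply \eqref{eq:flux} by $r^{-d}\eta(z)$ and integrate over $z$ to get $\int_{15t/16}^t\int\eta|q|\le C\sqrt t\,Y$. Summing over $t=(15/16)^jt_*$, $j\ge0$, gives
\begin{equation}\label{eq:flux2}
\int_0^{t_*}\!\int\eta|q|\D x\D s\le C\sqrt{t_*}\,Y,
\end{equation}
with $C$ independent of $K$.

\emph{Step 3: the $L^1$-estimate.} Let $\Phi(w)=\sqrt{w^2+\delta^2}$, so that $|\Phi'|\le1$ and $\Phi''=\delta^2/\Phi^3$. Then
\[
-\Phi''(w)\,q\cdot\nabla w\le C\Phi''(w)|F|^2\le C\delta G^2 .
\]
Covering $\R^d$ by balls of radius $\sqrt{t_*}$, we see from \eqref{eq:morrey} that $\int_0^{t_*}\int\eta G^2\le CL^d$. Testing \eqref{eq:par} with $\eta\Phi'(w)$ and using \eqref{eq:flux2} therefore yields
\[
Y\le C\delta L^d+C\int_0^{t_*}\!\int\eta\bigl(L^{-1}|q|+|g|\bigr)\D x\D s\le C\delta L^d+C(K^{-1}+T)\,Y .
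\]
We fix $K$ and $T_0$ with $C(K^{-1}+T_0)\le\frac12$. Then $Y\le C\delta t_*^{d/2}$, and \eqref{eq:L1inf} gives $|w|\le C\delta$ on $P_{\sqrt{t_*}/2}(t_*,z_*)$. Since $t_*$ and $z_*$ were arbitrary, the proof is complete.
\end{proof}

\subsection{Coupled problem}
To keep the porosity positive for a short time, we assume that there are $\epsilon,\rho>0$ such that
\begin{equation}\label{eq:comp}
\varphi_0(x)+Qu_0(x)\ge\epsilon+Q\sup_{B_\rho(x)}u_0\qquad\text{for a.e.\ }x\in\Omega .
\end{equation}
This holds for \emph{every} $\varphi_0$ with $\inf\varphi_0>0$ if the zero extension of $u_0$ is uniformly continuous. It also holds if $2Q\nrm{u_0}{\infty}<\inf\varphi_0$.

\begin{thm}\label{th:ve}
Let $d\ge1$ and $Q>0$, let $\Omega$ satisfy Assumption~\ref{as:dom}, and let $\varphi_0,u_0\in L^\infty(\Omega)$. Then the following statements hold.
\begin{enumerate}
\item[\rm(i)] Problem \eqref{eq:gen} has at most one solution on $[0,T]$. Any two solutions with $\varphi,\tilde\varphi\in J$ and $|u_0|,|\tilde u_0|\le M_0$ satisfy, with $C$ depending on $J$, $M_0$, $Q$ and $T$,
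\begin{equation}\label{eq:stab}
\sup_{\Omega_T}\bigl(|\tilde\varphi-\varphi|+|\tilde u-u|\bigr)\le C\bigl(\nrm{\tilde\varphi_0-\varphi_0}{\infty}+\nrm{\tilde u_0-u_0}{\infty}\bigr).
\end{equation}
\item[\rm(ii)] If \eqref{eq:comp} holds, there is a maximal $\Tm\in(0,\infty]$ such that a solution exists on $[0,T]$ for every $T<\Tm$. For $0<\tau<T$, the pressure is H\"older continuous on $[\tau,T]\times\overline\Omega$, and $\varphi\in C((0,T];L^\infty(\Omega))$. If the zero extension of $u_0$ is uniformly continuous, then $\varphi,u\in C([0,T];L^\infty(\Omega))$.
\item[\rm(iii)] If $\Tm<\infty$, then $\limsup_{t\to\Tm}(\nrm{\varphi(t)}{\infty}+\nrm{1/\varphi(t)}{\infty})=\infty$. For the full model \eqref{eq:full}, $\Tm<\infty$ implies $\liminf_{t\to\Tm}\inf\phi(t)=0$.
\end{enumerate}
\end{thm}

\begin{proof}
\emph{Step 1: existence for the truncated problem.} It suffices to consider $T=1$, since the argument can be repeated. Given a bounded $v$, set $\varphi=\Theta[v]$. Let $u=\mathcal P[v]$ solve \eqref{eq:par} with initial value $u_0$ and
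\[
A=\frac{\alpha(\varphi)}Q,\qquad F=\frac{(\alpha\zeta)(\varphi)}Q,\qquad c=\frac{\beta(\varphi)}Q\int_0^1\kappa'(sv)\D s,\qquad g=0 .
\]
By (P1) and \eqref{eq:sqrt}, $\nrm{u(t)}{\infty}\le\nrm{u_0}{\infty}+C\sqrt t$ with $C$ independent of $v$. So $\mathcal P$ maps the closed convex subset $\{|v|\le\nrm{u_0}{\infty}+C\}$ of $L^2(\Omega_1;\omega^2\D x\D t)$ into itself. Its image is relatively compact by (P4) and the Arzel\`a--Ascoli theorem.

If $v_k\to v$ in this set, then by \eqref{eq:ode} the coefficients $A_k,F_k,c_k$ converge locally in measure. The difference $\mathcal P[v_k]-u$ solves \eqref{eq:par} with coefficients $A_k,c_k$ and sources $(A_k-A)\nabla u+F_k-F$ and $(c-c_k)u$. These sources tend to zero in the weighted $L^2$-norm by dominated convergence. By (P1), $\mathcal P$ is continuous. Schauder's theorem gives a fixed point, which solves the truncated problem.

\emph{Step 2: stability for the truncated problem.} The bound in Step 1 applies to the pressure of every solution. Given two solutions, let $\psi=\varphi+Qu$, $\tilde\psi=\tilde\varphi+Q\tilde u$ and $w=\tilde u-u$. Choose any
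\[
\delta>\sup_{\Omega_T}|\tilde\psi-\psi|+\nrm{w(0)}{\infty}.
\]
Then $|\tilde\varphi-\varphi|\le\delta+Q|w|$. Subtracting the equations as in \eqref{eq:data} and moving $cw$ into $g$, we see that $w$ satisfies the hypotheses of Proposition~\ref{pr:lip} with $G=1+|\nabla u|$. Here \eqref{eq:morrey} holds by Lemma~\ref{le:morrey}. For $T\le T_0$, the proposition and \eqref{eq:ode} give
\[
\sup_{\Omega_T}|w|\le C\bigl(\nrm{\tilde\varphi_0-\varphi_0}{\infty}+\nrm{\tilde u_0-u_0}{\infty}\bigr)+CT\sup_{\Omega_T}|w| .
\]
For small $T$ the last term is absorbed. Repeating this on finitely many time intervals proves \eqref{eq:stab}, and hence (i).

\emph{Step 3: removing the truncation.} Choose $J=[\epsilon/2,\nrm{\varphi_0}{\infty}+2Q\nrm{u_0}{\infty}+1]$, and let $(\varphi,u)$ solve the truncated problem. Let $\hat u$ solve $Q\partial_t\hat u=\nabla\cdot\alpha(\varphi)\nabla\hat u$ with initial value $u_0$ and zero boundary values. By \eqref{eq:sqrt}, $|u-\hat u|\le C\sqrt t$.

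Fix $x\in\Omega$ and let $k=\sup_{B_\rho(x)}u_0$. By Assumption~\ref{as:dom}, either $B_\rho(x)\subset\Omega$ or $k\ge0$. In both cases, $(\hat u-k)_+$ is a subsolution over $B_\rho(x)$ that vanishes initially. We extend it by zero to negative times, and (P3) gives $\hat u(t,x)\le k+Ct\rho^{-2}\nrm{u_0}{\infty}$. Thus, uniformly in $x$,
\begin{equation}\label{eq:short}
u(t,x)\le\sup_{B_\rho(x)}u_0+C_\rho\sqrt t\qquad\text{for }t\le1 .
\end{equation}
By \eqref{eq:gena} and \eqref{eq:comp},
\[
\epsilon-C_\rho\sqrt t\le\varphi(t)\le\nrm{\varphi_0}{\infty}+2Q\nrm{u_0}{\infty}+C\sqrt t .
\]
So $\varphi\in J$ for a short time, and uniqueness yields the maximal solution. The regularity for $t>0$ follows from (P4). Continuity at $t=0$ follows from \eqref{eq:short} and the corresponding lower bound, since these hold for every $\rho>0$. This proves (ii).

Finally, suppose that $\Tm<\infty$ and that $\varphi$ stays in a compact subset of $(0,\infty)$. Truncate to an interval containing this set in its interior. The truncated solution exists for all times and is continuous in $L^\infty$ for $t>0$, so it extends the solution beyond $\Tm$, a contradiction. For the full model, the coefficients are bounded and Lipschitz continuous on $[\epsilon,\infty)$ for each $\epsilon>0$, and $\alpha$ is bounded below there. The same argument therefore works with a truncation from below only. This proves (iii).
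\end{proof}

\begin{rem}
Some condition like \eqref{eq:comp} is necessary. Let $\varphi_0=Q/2$ and $u_0=1_E$, where $E\subset\Omega$ is compact, nowhere dense and of positive measure. By \eqref{eq:gena}, a solution would satisfy $u(t)\le\frac12+Ct$ outside $E$, and hence everywhere by continuity. This is incompatible with $u(t)\to u_0$ in $L^2_{\mathrm{loc}}$.
\end{rem}

\subsection{The viscous limit}
In this subsection we assume \eqref{eq:coerc} in addition to Assumption~\ref{as:dom}.

\begin{lem}\label{le:long}
Let $w$ be a bounded solution of \eqref{eq:par} on $(0,T)$, where $\Omega$ is bounded or $c\ge\nu$. Suppose that $|g|\le K$ and that $\int_{B_r(z)}|F(t)|^2\D x\le K^2r^{d-2+2\gamma}$ for all $z$, all $r\le1$ and a.e.\ $t$. Then
\[
\nrm{w(t)}{\infty}\le Ce^{-\lambda t}\nrm{w(0)}{\infty}+CK,
\]
where $C,\lambda>0$ are independent of $T$.
\end{lem}

\begin{proof}
We have $N_r(F;t)\le Kr^\gamma$ for $r\le1$. For $t\le1$, the claim follows from (P1) and Lemma~\ref{le:pot}. Testing with $\omega^2w$ and using \eqref{eq:id} gives $\frac{\mathrm d}{\mathrm dt}\nrm{\omega w}{2}^2+2\lambda\nrm{\omega w}{2}^2\le CK^2$ for some $\lambda>0$. So the claimed bound holds for $\sup_z\nrm{w(t)}{L^2(B_1(z))}$. For $t>1$, let $w_1$ be the solution with the same sources and with $w_1(t-1)=0$. Then $|w_1|\le CK$ on $(t-1,t)$ by Lemma~\ref{le:pot}, and we apply (P3) to $w-w_1$ in $P_1(t,z)$.
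\end{proof}

\begin{cor}\label{co:inf}
For truncated coefficients, $\nrm{\E(\tilde\varphi)-\E(\varphi)}{\infty}\le C\nrm{\tilde\varphi-\varphi}{\infty}$. Consequently, for $Q=0$ the pressure is Lipschitz continuous in time with values in $L^\infty$, and \eqref{eq:stab} holds without the term $\nrm{\tilde u_0-u_0}{\infty}$.
\end{cor}

\begin{proof}
The difference $\E(\tilde\varphi)-\E(\varphi)$ is a stationary solution of \eqref{eq:par} with the data \eqref{eq:data}. By Lemma~\ref{le:morrey}, we can apply Lemma~\ref{le:long} with $K=C\nrm{\tilde\varphi-\varphi}{\infty}$ and let $t\to\infty$. The remaining assertions follow from \eqref{eq:gena} and Gr\"onwall's inequality.
\end{proof}

\begin{thm}\label{th:limit}
Let $(\varphi,u)$ be a solution on $[0,T]$ for $Q=0$, and let $u_0\in L^\infty(\Omega)$. For all sufficiently small $Q>0$, problem \eqref{eq:gen} with data $(\varphi_0,u_0)$ has a solution $(\varphi^Q,u^Q)$ on $[0,T]$, and
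\[
\nrm{\varphi^Q(t)-\varphi(t)}{\infty}\le CQ,\qquad\nrm{u^Q(t)-u(t)}{\infty}\le C\bigl(Q+e^{-\lambda t/Q}\bigr),
\]
with $C,\lambda>0$ independent of $Q$. In particular, for the full model with $n,m\ge1$, we have $\Tm\to\infty$ as $Q\to0$.
\end{thm}

\begin{proof}
Let $J$ contain the closure of the range of $\varphi$ in its interior, and let $(\varphi^Q,u^Q)$ solve the truncated problem. In the time variable $t/Q$, equation \eqref{eq:genb} has the form \eqref{eq:par} with bounds independent of $Q$. By Lemma~\ref{le:long}, $u^Q$ is bounded uniformly in $Q$.

In the same time variable, $w=u^Q-u$ solves \eqref{eq:par} with the data \eqref{eq:data} for $\tilde\varphi=\varphi^Q$, except that $g$ contains the additional term $-Q\partial_tu$. This term is bounded by $CQ$, by Corollary~\ref{co:inf}. Let $D(t)=\sup_{\Omega_t}|\varphi^Q-\varphi|$. Lemma~\ref{le:morrey}, applied to $u$ at each fixed time, and Lemma~\ref{le:long} give
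\[
\nrm{w(t)}{\infty}\le C\bigl(e^{-\lambda t/Q}+D(t)+Q\bigr).
\]
By \eqref{eq:gena},
\[
D(t)\le CQ+C\int_0^t\bigl(D(s)+\nrm{w(s)}{\infty}\bigr)\D s\le CQ+C\int_0^tD(s)\D s .
\]
Hence $D(T)\le CQ$, so $\varphi^Q\in J$ for small $Q$, and both estimates follow. The last assertion is a consequence of Theorem~\ref{th:global}.
\end{proof}

\section{Breakdown in finite time}\label{sec:break}

In this section $\Omega$ is a bounded, connected Lipschitz domain. If $Q>0$, we take $u_0\in C_0^\infty(\Omega)$. Our first example lies within the class of data of \cite[Thm.~4.6]{BBK}.

\begin{prp}\label{pr:incl}
Consider either power-law model with $Q>0$, $f=0$ and $n,m\ge1$. Let $D\Subset\Omega$ be a ball, and let $u_0\in C_0^\infty(\Omega\setminus\overline D)$ be nonzero with $0\le Qu_0\le\frac14$. Let $\varphi_0=\epsilon$ in $D$ and $\varphi_0=1$ elsewhere. Then $\Tm\to0$ as $\epsilon\to0$.
\end{prp}

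\begin{proof}
Otherwise, solutions exist on a fixed interval $[0,T]$ along a sequence $\epsilon\to0$, and we may take $T$ small. The maximum principle gives $0\le Qu\le\frac14$. By \eqref{eq:gena}, we have $\frac12\le\varphi\le\frac54$ outside $D$ and $0<\varphi\le\epsilon-Qu$ in $D$. Testing with $u$ gives $\int_{\Omega_T}\alpha(\varphi)|\nabla u|^2\le C$.

It follows that $\alpha(\varphi)\nabla u\to0$ in $L^2((0,T)\times D)$. Moreover, $(u-\epsilon/Q)_+$ vanishes in $D$ and is bounded in $L^2(0,T;W^{1,2}_0(\Omega))$. In $(0,T]\times(\Omega\setminus\overline D)$, a subsequence of the pressures converges locally uniformly by interior H\"older estimates. By \eqref{eq:ode}, the porosities then converge pointwise there.

Passing to the limit in the weak formulation, we obtain a function $\bar u\ge0$ that vanishes on $(0,T)\times D$. It solves an equation \eqref{eq:par} on all of $\Omega_T$ with $F=g=0$ and initial value $u_0$, where we may set $A=1$ and $c=0$ in $D$. The strong maximum principle, a consequence of the parabolic Harnack inequality \cite[Ch.~VI]{Lie}, gives $\bar u=0$. This contradicts $u_0\ne0$.
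\end{proof}

The remaining examples use that changing $\varphi_0$ on a very small set hardly affects the pressure.

\begin{lem}\label{le:cont}
Let $Q\ge0$ and $T\le1$, and let the coefficients be truncated. Then the pressure is continuous on $[0,T]\times\overline\Omega$. If $\varphi_0^k\to\varphi_0$ in $L^1(\Omega)$ with a uniform bound, then $u^k\to u$ uniformly.
\end{lem}

\begin{proof}
Let $Q=0$. The set $\{\nabla u(t):t\le T\}$ is compact in $L^2$, so the estimate in Theorem~\ref{th:visc}(iii) gives $u^k\to u$ in $C([0,T];W^{1,2})$. Both assertions follow, since (P4) provides a uniform H\"older bound in $x$.

Let $Q>0$. By \eqref{eq:sqrt} applied to $u^k-u_0$, we have $|u^k-u_0|\le C\sqrt t$. Together with (P4), this shows that the $u^k$ are equicontinuous. Any uniform limit solves the truncated problem for $\varphi_0$, by the continuity argument in Step 1 of the proof of Theorem~\ref{th:ve}. By uniqueness, it equals $u$.
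\end{proof}

For $v\in C([0,T])$, we call $y>0$ \emph{viable} if the scalar equation
\[
Y(t)=y+Qv(0)-Qv(t)-\int_0^t\beta(Y)\kappa(v)\D s
\]
has a continuous solution $Y\colon[0,T]\to(0,\infty)$.

\begin{lem}\label{le:baire}
Let $(\bar\varphi,\bar u)$ be a solution on $[0,T]$ with $T\le1$. Let $x_0\in\Omega$ and $\epsilon>0$, and let $I\subset(0,\infty)$ be a compact interval containing the values of $\bar\varphi_0$. Suppose that for every $v\in C([0,T])$ with $|v-\bar u(\cdot,x_0)|<\epsilon$, the interval $I$ contains both viable and nonviable points. Then there is a measurable $\varphi_0\colon\Omega\to I$ with $\Tm\le T$.
\end{lem}

\begin{proof}
For each such $v$ the viable points form an open set, so some sequence of viable points in $I$ converges to a nonviable one. By continuous dependence, the corresponding functions $Y$ do not remain in any fixed compact subset of $(0,\infty)$.

Let $X$ be the complete metric space of measurable functions $\Omega\to I$ with the $L^1$-distance. Suppose that $\Tm>T$ for all $\varphi_0\in X$. Then $X$ is the union of the sets
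\[
X_k=\{\varphi_0\in X:1/k\le\varphi\le k\text{ on }\Omega_T\},
\]
which are closed by Lemma~\ref{le:cont} and \eqref{eq:ode}. Let $U$ be the set of all $\varphi_0\in X$ with $|u(\cdot,x_0)-\bar u(\cdot,x_0)|<\epsilon$ on $[0,T]$. It contains $\bar\varphi_0$. By Baire's theorem in the closure of $U$, there are $k$ and $\varphi_0\in U$ such that all elements of $U$ near $\varphi_0$ belong to $X_k$.

Let $(\varphi,u)$ be the solution for $\varphi_0$. Choose $y\in I$ that is viable for $v=u(\cdot,x_0)$ and such that $Y$ leaves $[1/k,k]$. Let $\varphi_0^r$ equal $y$ on $B_r(x_0)$ and $\varphi_0$ elsewhere. Truncate to an interval whose interior contains $[1/k,k]$ and the range of $Y$, and let $(\varphi^r,u^r)$ solve the truncated problem. As $r\to0$, Lemma~\ref{le:cont} gives $u^r\to u$ uniformly. By \eqref{eq:ode}, $\varphi^r-\varphi\to0$ uniformly outside $B_r(x_0)$, and $\varphi^r-Y\to0$ uniformly on $B_r(x_0)$. For small $r$, the pair $(\varphi^r,u^r)$ therefore solves \eqref{eq:gen}, and $\varphi_0^r\in U\setminus X_k$. Since $\varphi_0^r\to\varphi_0$ in $X$, this is a contradiction.
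\end{proof}

\begin{thm}\label{th:break}
In each of the following cases, there are initial data with $\varphi_0\in L^\infty(\Omega)$ and $\inf\varphi_0>0$ for which $\Tm<\infty$.
\begin{enumerate}
\item[\rm(i)] $Q>0$, with any coefficients satisfying Assumption~\ref{as:coef}.
\item[\rm(ii)] $Q=0$, $f\ne0$, $n\ge1$ and $m<1$, in either power-law model.
\item[\rm(iii)] $Q=0$, $f\ne0$, $n\ge1$ and $m>1$, in the small-porosity model.
\end{enumerate}
\end{thm}

\begin{proof}
We verify the hypothesis of Lemma~\ref{le:baire}.

For (i), let $\bar\varphi_0=1$. Choose $u_0$ such that $u_0>0$ and $\alpha(1)\Delta u_0>\beta(1)\kappa(u_0)$ on a closed ball $B\subset\Omega$. As $t\to0$, we have $\bar\varphi\to1$ and $\bar u\to u_0$ uniformly. Also $\int_0^t\nrm{\nabla\bar u}{2}^2\D s\le Ct$, by (P1) applied to $\bar u-u_0$. For a nonzero test function $\xi\ge0$ supported in $B$, it follows that
\[
\frac Qt\int(\bar u(t)-u_0)\xi\D x\to\int\bigl(\alpha(1)\Delta u_0-\beta(1)\kappa(u_0)\bigr)\xi\D x>0 .
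\]
So for each small $T$ there is $x_0\in B$ with $\bar u(T,x_0)>u_0(x_0)$ and $\bar u(\cdot,x_0)>0$. For small $\epsilon$, all $v$ in Lemma~\ref{le:baire} satisfy $v>0$ and $v(T)-v(0)\ge\epsilon$. Then $y=Q\epsilon$ is not viable, since $Y(T)\le y-Q\epsilon$. The point $y=1$ is viable if $T$ and $\epsilon$ are small.

For (ii) and (iii), write $(\alpha\zeta)(\varphi)=h(\varphi)f$ and choose $y_1,y_2>0$ with $h(y_1)\ne h(y_2)$. Let $H$ be a hyperplane orthogonal to $f$ that meets $\Omega$. Let $\bar\varphi_0=y_2$ on the side into which $f$ points, and $\bar\varphi_0=y_1$ on the other side. At $t=0$,
\[
\int_\Omega\bigl(\alpha(\bar\varphi_0)\nabla\bar u\cdot\nabla\xi+\beta(\bar\varphi_0)\kappa(\bar u)\xi\bigr)\D x=(h(y_2)-h(y_1))|f|\int_{H\cap\Omega}\xi\D S
\]
for all $\xi\in W^{1,2}_0(\Omega)$. Thus $\bar u(0)\ne0$, and the choice $\xi=\bar u(0)$ shows that $\bar u(0)$ has the sign of $h(y_2)-h(y_1)$ at some point $x_0\in\Omega$. Exchanging $y_1$ and $y_2$ if necessary, we arrange $\bar u(0,x_0)>0$ in case (ii) and $\bar u(0,x_0)<0$ in case (iii).

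For small $T$ and $\epsilon$, the point $y_1$ is viable, and all $v$ in Lemma~\ref{le:baire} satisfy $v\ge\epsilon$ in case (ii) and $v\le-\epsilon$ in case (iii). In case (ii), $\int_0^{Y(t)}\mathrm ds/\beta(s)$ is finite and decreases at a rate of at least $\kappa_0\epsilon$. Hence a fixed, sufficiently small $y$ is not viable for any of these $v$. In case (iii), the same argument with $\int_{Y(t)}^\infty\mathrm ds/\beta(s)$ applies to a sufficiently large $y$.
\end{proof}

\begin{rem}
Let $f\ne0$ and $n\ge1$, and let $\Omega$ be a bounded Lipschitz domain. Theorems~\ref{th:global}, \ref{th:magma} and \ref{th:break} determine when all bounded, uniformly positive $\varphi_0$ lead to global solutions. In the full viscous model this is the case if and only if $m\ge1$, and in the viscous small-porosity model if and only if $m=1$. For $Q>0$, there is always a choice of $(\varphi_0,u_0)$ for which it fails.
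\end{rem}

\end{document}
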